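# Edge states in honeycomb structures by variation of constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Fefferman, Lee-Thorp and Weinstein that a domain wall makes an edge state bifurcate from a Dirac point. We define the envelope of a function by its Wronskians with the two Bloch modes at the Dirac point. This envelope satisfies an exact first-order differential identity. One averaging substitution then shows that there is at most one state near the Dirac energy, and a two-term quasimode finishes the proof.

## 1. Introduction

Fefferman, Lee-Thorp and Weinstein [FLW, Theorem 7.3] proved that a weak, slowly varying domain wall in a honeycomb Schrödinger operator binds an edge state, provided a spectral no-fold condition holds. The envelope of this state is the zero mode of a one-dimensional Dirac operator. An approximate eigenfunction is easy to write down. The difficulty is to show that it is close to a true one.

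**Known proofs.**

- The original proof splits the corrector into quasimomenta near and far from the Dirac point. It uses two Lyapunov–Schmidt reductions, Poisson summation, a band-limited Dirac system and bounds on wave operators, and it refers to the memoir [FLW2] for several steps. The result was extended to divergence-form operators in [LWZ].
- Drouot [D], following the one-dimensional work [DFW], expanded the resolvent by a scattering approach. This gives all eigenvalues in the gap, away from its ends, to all orders.
- Drouot and Weinstein [DW] derived the resolvent expansion more directly, by a Schur complement reduction, and also covered armchair edges. Theirs is the simplest complete proof we know. Resolvent expansions are also the basis of the recent work [AW] on irrational edges.

As noted in [DW], a quasimode and a gap in the essential spectrum already give an eigenvalue. To identify the eigenfunction in this way, one must also know that the eigenvalue is simple and well separated from the rest of the spectrum. In [D, DW] this comes from the resolvent expansion.

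**What is new.** We prove the separation directly, through one a priori inequality (Proposition 4). The proof uses Green's identity, an estimate on a single period cell, and two scalar first-order equations. It needs no frequency cutoff, Schur complement, fixed point, parametrix or resolvent expansion. It uses no lemma from the papers above.

We obtain [FLW, Theorem 7.3] in full, including the $H^2$ estimate and the second-order energy term. The wall need only be bounded, Lipschitz, and bounded away from zero with opposite signs near $\pm\infty$. For the walls of [FLW], the energy error improves from $o(\delta^2)$ to $O(\delta^3)$. We do not reprove the further results of [D, DW].

The proof occupies Sections 3 and 4. Section 5 is an optional supplement. It recovers the application in [FLW] to weak potentials $\varepsilon V$ and enlarges its range from $|\delta|\lesssim\varepsilon^2$ to $|\delta|\lesssim|\varepsilon|$.

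**Borrowed ideas.** The multiscale ansatz is from [FLW], and combining a quasimode with an eigenvalue count follows [DFW, D]. The Wronskian, or energy flux, is a standard tool for periodic waveguides; see [FJ]. The averaging substitution is that of Krylov and Bogoliubov [BM]. Steklov smoothing of a corrector comes from homogenization [ZP].

## 2. The theorem

### Notation

Let $\Lambda$ be the equilateral triangular lattice and $K$ a vertex of its Brillouin zone. Let $R$ be clockwise rotation by $2\pi/3$, and let $\tau=e^{2\pi i/3}$. The Pauli matrices are $\sigma_1,\sigma_2,\sigma_3$.

Fix a basis $v_1,v_2$ of $\Lambda$. The edge is $\mathbb Rv_1$. Define $k$ (called $\mathfrak K_2$ in [FLW]) by $k\cdot v_1=0$ and $k\cdot v_2=2\pi$. We use coordinates
$$x=t\,v_1+\frac{s}{2\pi}\,v_2,\qquad\text{so that } s=k\cdot x .$$
The period cell is $\Omega=\{0\le t\le1,\ 0\le s\le2\pi\}$, and the cylinder is $\Sigma=\mathbb R^2/\mathbb Zv_1$.

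The spaces $L^2_q$ and $H^2_q$ consist of functions, locally in $L^2$ or $H^2$, with $u(x+v)=e^{iq\cdot v}u(x)$ for all $v\in\Lambda$. They are normed on $\Omega$. The spaces $\mathcal L^2$ and $\mathcal H^2$ consist of functions with
$$u(x+v_1)=e^{iK\cdot v_1}u(x)\tag{1}$$
and finite $L^2$ or $H^2$ norm on $\Sigma$.

Inner products are antilinear in the first slot. An unmarked norm is the $L^2$ norm on $\Sigma$ or on $\mathbb R$. Constants $C,c>0$ are independent of $\delta$, $\lambda$ and $u$.

The edge operator is
$$H^{(\delta)}=-\Delta+V(x)+\delta\kappa(\delta s)W(x).$$
It is self-adjoint on $\mathcal L^2$ with domain $\mathcal H^2$. With $E_\star$ the Dirac energy, put
$$A=-\Delta+V-E_\star,\qquad L=H^{(\delta)}-E_\star=A+\delta\kappa(\delta s)W .$$
By Plancherel's theorem,
$$\|u\|_{H^2}\le C\big(\|Au\|_{L^2}+\|u\|_{L^2}\big)\tag{2}$$
on $\mathcal H^2$, and on $H^2_q$ uniformly in $q$. On $\mathcal H^2$ the same holds with $L$ in place of $A$, for $|\delta|\le 1$.

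### Hypotheses

**(H1) Dirac point.** $V$ is smooth, real, $\Lambda$-periodic, even and $R$-invariant. The kernel $\mathcal N$ of $A$ in $L^2_K$ has an orthonormal basis $\Phi_1,\Phi_2$ with
$$\Phi_1(R^{-1}x)=\tau\Phi_1(x),\qquad \Phi_2(x)=\overline{\Phi_1(-x)}.$$
The two bands through $(K,E_\star)$ have the form $E_\star\pm|\lambda_\sharp|\,|q-K|\,(1+O(|q-K|))$. Here $\lambda_\sharp\neq0$ is the constant in (3) below.

**(H2) Perturbation.** $W$ is smooth, real, $\Lambda$-periodic and odd, and $\vartheta:=\langle\Phi_1,W\Phi_1\rangle_\Omega\ne0$.

**(H3) Wall.** $\kappa$ is real, bounded and Lipschitz, and $\liminf_{\zeta\to\pm\infty}\pm\kappa(\zeta)>0$.

**(H4) No fold.** $A$ is injective on $H^2_{K+\lambda k}$ for $0<|\lambda|\le\frac12$.

Hypotheses (H1) and (H2) are (A1) and (A2) of [FLW]. Their (A3) includes $\kappa\to\pm\kappa_\infty$ with $\kappa_\infty>0$, and $\kappa''\in L^1$, so it implies (H3). Their (A4) gives a positive lower bound for $|E_b(K+\lambda k)-E_\star|$ for every band $E_b$ and every $0<|\lambda|\le\frac12$, so it implies (H4).

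### Two matrices

The map $\mathcal Rf=f(R^{-1}\cdot)$ is unitary on $L^2_K$, and $\langle\mathcal Rf_1,\nabla\mathcal Rf_2\rangle_\Omega=R\langle f_1,\nabla f_2\rangle_\Omega$. Hence the vector $\langle\Phi_j,\nabla\Phi_j\rangle_\Omega$ is fixed by $R$, so it vanishes. Likewise $\langle\Phi_1,\nabla\Phi_2\rangle_\Omega$ lies in $\ker(R-\tau)=\mathbb C\,(1,i)$. Thus
$$\langle\Phi_1,-2i\nabla\Phi_2\rangle_\Omega=\overline{\lambda_\sharp}\,(1,i).\tag{3}$$
This is the constant $\lambda_\sharp$ of [FW, FLW], where it is written as a Fourier series.

The substitution $x\mapsto-x$ gives $\langle\Phi_2,W\Phi_2\rangle_\Omega=-\vartheta$ and $\langle\Phi_2,W\Phi_1\rangle_\Omega=0$. As in [FLW], set
$$\nu=|\lambda_\sharp||k|,\qquad \Phi_\pm=\frac1{\sqrt2}\Big(\frac{\overline{\lambda_\sharp}\,(k^{(1)}+ik^{(2)})}{\nu}\,\Phi_1\pm\Phi_2\Big).$$
In this orthonormal basis of $\mathcal N$,
$$\big(\langle\Phi_j,-2ik\cdot\nabla\Phi_l\rangle_\Omega\big)_{j,l=\pm}=\nu\sigma_3,\qquad\big(\langle\Phi_j,W\Phi_l\rangle_\Omega\big)_{j,l=\pm}=\vartheta\sigma_1.\tag{4}$$

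### The zero mode and the energy coefficient

The effective Dirac operator is
$$\mathcal D=-i\nu\sigma_3\partial_\zeta+\vartheta\kappa\sigma_1=-i\nu\sigma_3(\partial_\zeta+\kappa M_0),\qquad M_0=\frac{i\vartheta}{\nu}\sigma_3\sigma_1=-\frac\vartheta\nu\sigma_2 .$$
The Hermitian matrix $M_0$ has eigenvalues $\pm m$, where $m=|\vartheta|/\nu$. A unit eigenvector for $+m$ is $\beta=(1,-i\operatorname{sgn}\vartheta)/\sqrt2$. The normalized zero mode of $\mathcal D$ is therefore $\alpha_\star=g\beta$, up to a phase, where
$$g(\zeta)=g(0)\exp\Big(-m\int_0^\zeta\kappa\Big)>0,\qquad\|g\|=1 .$$
By (H3), the functions $g$, $g'=-m\kappa g$ and $g''=(m^2\kappa^2-m\kappa')g$ are bounded and decay exponentially. Put $\Phi=\beta_+\Phi_++\beta_-\Phi_-$. The leading term of the edge state is
$$\psi_0=\alpha_{\star,+}(\delta s)\Phi_++\alpha_{\star,-}(\delta s)\Phi_-=g(\delta s)\Phi .$$

By (4), the components of $2k\cdot\nabla\Phi+m^{-1}W\Phi$ along $\Phi_\pm$ form the vector $i\nu\sigma_3(1-m^{-1}M_0)\beta=0$. So there is a unique smooth $\chi\in L^2_K$, orthogonal to $\mathcal N$, with
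$$A\chi=2k\cdot\nabla\Phi+m^{-1}W\Phi.\tag{5}$$
The first corrector $\psi^{(1)}_p$ of [FLW, §6] is $g'(\zeta)\chi(x)$, and their second-order energy coefficient is
$$E^{(2)}=-\int_{\mathbb R}g(\zeta)\,\langle\Phi,G(\cdot,\zeta)\rangle_\Omega\,d\zeta,\qquad G=g''\big(|k|^2\Phi+2k\cdot\nabla\chi\big)-\kappa g'\,W\chi.\tag{6}$$
Since $\int gg''=m\int\kappa gg'=-\|g'\|^2$, equation (5) turns this into
$$E^{(2)}=\|g'\|^2\big(|k|^2-\langle A\chi,\chi\rangle_\Omega\big).\tag{7}$$

**Theorem 1.** *Assume (H1)–(H4). There are $c_0,\delta_0,C>0$ with the following property. For $0<|\delta|<\delta_0$, the spectrum of $H^{(\delta)}$ in $(E_\star-c_0|\delta|,\,E_\star+c_0|\delta|)$ consists of one simple eigenvalue $E^\delta$. It has an eigenfunction $\Psi^\delta\in\mathcal H^2$ such that*
$$\|\Psi^\delta-\psi_0\|_{H^2(\Sigma)}\le C|\delta|^{1/2},\qquad E^\delta=E_\star+E^{(2)}\delta^2+o(\delta^2).$$
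*If $\kappa''\in L^1(\mathbb R)$, as in [FLW], the last error is $O(\delta^3)$.*

Here $\|\psi_0\|$ is of order $|\delta|^{-1/2}$. Hypothesis (H3) is preserved when any Lipschitz function vanishing at infinity, however large, is added to $\kappa$. So the zero mode and the bifurcation persist under such changes. This is the topological protection asserted in [FLW].

Replacing $(\delta,\kappa)$ by $(-\delta,-\kappa(-\,\cdot))$ replaces $g$ by $g(-\,\cdot)$. It leaves $H^{(\delta)}$, $\psi_0$ and (7) unchanged. We may therefore assume $0<\delta\le1$.

## 3. At most one state near the Dirac energy

### The envelope

For a function $F$ on $\Sigma$, define the cross-sectional integral
$$[F](s)=|\Omega|\int_0^1F\Big(tv_1+\frac s{2\pi}v_2\Big)\,dt .$$
It has three elementary properties.

- $\int_\Sigma F\,dx=\frac1{2\pi}\int_{\mathbb R}[F]\,ds$.
- If $F$ is $\Lambda$-periodic, then $[F]$ is $2\pi$-periodic with mean $\int_\Omega F\,dx$.
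- $[\operatorname{div}X]=[k\cdot X]'$ for a vector field $X$ on $\Sigma$, because $t$-derivatives integrate to zero.

Let $u\in H^2_{\rm loc}$ satisfy (1). Define its *envelope* $a=(a_+,a_-)$ and its *remainder* $Tu$ by
$$a_\pm(s)=\mp\frac i\nu\Big[\,\overline{\Phi_\pm}\,k\cdot\nabla u-u\,k\cdot\nabla\overline{\Phi_\pm}\,\Big](s),\qquad Tu=u-a_+(s)\Phi_+-a_-(s)\Phi_- .$$
Since $A\Phi_\pm=0$, we have $\operatorname{div}(\overline{\Phi_\pm}\nabla u-u\nabla\overline{\Phi_\pm})=-\overline{\Phi_\pm}Au$. This gives the exact identity
$$a_\pm'=\pm\frac i\nu\big[\,\overline{\Phi_\pm}\,Au\,\big].\tag{8}$$

If $u=c_+\Phi_++c_-\Phi_-$ with constant coefficients, then $a$ is constant by (8). It therefore equals its mean, which is $(c_+,c_-)$ by (4). So **$T$ vanishes on $\mathcal N$.**

The operator $T$ commutes with translation by $v_2$, because the phases from $\Phi_\pm$ and $\overline{\Phi_\pm}$ cancel. By Cauchy–Schwarz,
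$$\|a\|_{L^2(0,2\pi)}+\|Tu\|_{L^2(\Omega)}\le C\|u\|_{H^1(\Omega)},\tag{9}$$
and likewise on each translate of $\Omega$. In particular, $a\in H^1(\mathbb R)$ when $u\in\mathcal H^2$.

**Lemma 2.** *For all $u\in\mathcal H^2$, we have $\|Tu\|\le C\|Au\|$.*

*Proof.* By density we may assume that $u$ has compact support in $\Sigma$. Its Floquet transform is
$$u_\lambda=\sum_{n\in\mathbb Z}e^{-in(K+\lambda k)\cdot v_2}\,u(\cdot+nv_2)\in H^2_{K+\lambda k}.$$
This transform commutes with $A$ and $T$, and Parseval's identity gives $\|u\|^2=\int_{-1/2}^{1/2}\|u_\lambda\|_{L^2(\Omega)}^2\,d\lambda$. So it suffices to prove the inequality on $\Omega$ for $w\in H^2_{K+\lambda k}$, uniformly in $|\lambda|\le\frac12$. In the rest of this proof all norms are over $\Omega$.

The spectrum of $A$ on $L^2_{K+\lambda k}$ is at distance at least $c|\lambda|$ from $0$. Indeed, the bands are continuous, so this follows from (H1) for small $\lambda$, and from (H4) and compactness for the remaining $\lambda$. With (2) we get
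$$|\lambda|\,\|w\|_{H^2}\le C\|Aw\|_{L^2}.\tag{10}$$

Put $p=e^{-i\lambda s}w\in H^2_K$. Since $s$ is bounded on $\Omega$,
$$\|w-p\|_{H^2}\le C|\lambda|\,\|w\|_{H^2}\le C\|Aw\|_{L^2}.$$
Hence also $\|Ap\|_{L^2}\le C\|Aw\|_{L^2}$. Let $\varphi$ be the orthogonal projection of $p$ onto $\mathcal N$. As $A$ has discrete spectrum on $L^2_K$,
$$\|p-\varphi\|_{H^2}\le C\|Ap\|_{L^2}.\tag{11}$$
Thus $\|w-\varphi\|_{H^2}\le C\|Aw\|_{L^2}$. Since $Tw=T(w-\varphi)$, the claim follows from (9). ∎

### The one-dimensional estimate

**Lemma 3.** *If $b\in H^1(\mathbb R;\mathbb C^2)$ and $\langle\beta,b(0)\rangle=0$, then*
$$\delta\|b\|\le C\,\|b'+\delta\kappa(\delta\,\cdot)M_0b\| .$$

*Proof.* By scaling we may take $\delta=1$. Diagonalizing $M_0$ gives two scalar equations,
$$y_1'+m\kappa y_1=f_1,\quad y_1(0)=0,\qquad\text{and}\qquad y_2'-m\kappa y_2=f_2 .$$
They say that $(y_1/g)'=f_1/g$ and $(gy_2)'=gf_2$. Since $gy_2\to0$ at infinity, for $\pm\zeta>0$ we have
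$$y_1(\zeta)=\int_0^\zeta\frac{g(\zeta)}{g(\eta)}f_1(\eta)\,d\eta,\qquad y_2(\zeta)=-\int_\zeta^{\pm\infty}\frac{g(\eta)}{g(\zeta)}f_2(\eta)\,d\eta .$$
In each quotient both arguments have the same sign, and the one in the numerator is farther from $0$. By (H3), each quotient is therefore at most $Ce^{-c|\zeta-\eta|}$. Young's inequality gives $\|y_j\|\le C\|f_j\|$. ∎

### The a priori inequality

**Proposition 4.** *There is $c_0>0$ such that, for all small $\delta$,*
$$\|Lu\|\ge2c_0\delta\,\|u\|$$
*for every $u\in\mathcal H^2$ whose envelope satisfies the single linear condition $\langle\beta,a(0)\rangle=0$.*

*Proof.* Write $\kappa,\kappa'$ for $\kappa(\delta s),\kappa'(\delta s)$, and put
$$\rho=\|Lu\|+\delta^2\|u\| .$$
From $Au=Lu-\delta\kappa Wu$ we get $\delta\|Au\|\le C\rho$. Now $\|Tu\|+\|a'\|\le C\|Au\|$ by Lemma 2 and (8), and $\|a\|\le C(\|Au\|+\|u\|)$ by (9) and (2). Therefore
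$$\delta\|Tu\|+\delta\|a'\|+\delta^2\|a\|\le C\rho.\tag{12}$$

Insert
$$Au=-\delta\kappa W(a_+\Phi_++a_-\Phi_-)+(Lu-\delta\kappa W\,Tu)$$
into (8). The last bracket has norm at most $C\rho$, so
$$\|a'+\delta\kappa Ma\|\le C\rho,\qquad M(s)=\frac i\nu\,\sigma_3\Big(\big[\,\overline{\Phi_j}W\Phi_l\,\big](s)\Big)_{j,l=\pm}.\tag{13}$$

The matrix $M$ is $2\pi$-periodic, and its mean is $M_0$ by (4). Hence $N(s)=\int_0^s(M-M_0)$ is bounded. Set
$$b=(1+\delta\kappa N)\,a\in H^1(\mathbb R;\mathbb C^2).$$
Then $b(0)=a(0)$, and $|a|\le2|b|$ for small $\delta$. Differentiating gives
$$b'+\delta\kappa M_0b=(a'+\delta\kappa Ma)+\delta\kappa Na'+\delta^2(\kappa'+\kappa^2M_0)Na .$$
By (12) and (13), the right side has norm at most $C\rho$. Lemma 3 then gives $\delta\|a\|\le C\rho$. Consequently
$$\delta\|u\|\le C\delta\|a\|+\delta\|Tu\|\le C\|Lu\|+C\delta^2\|u\| .$$
For small $\delta$ the last term is absorbed into the left side. ∎

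## 4. Proof of Theorem 1

**Step 1: the quasimode.** The natural choice is $g\Phi+\delta g'\chi$, but $g'$ need not lie in $H^2(\mathbb R)$. We replace $g'$ by a difference quotient:
$$h(\zeta)=\frac{g(\zeta+\delta)-g(\zeta-\delta)}{2\delta},\qquad\psi=g(\delta s)\Phi+\delta\,h(\delta s)\chi\in\mathcal H^2 .$$
The product rule reads
$$A\big(f(\delta s)\varphi\big)=fA\varphi-2\delta f'\,k\cdot\nabla\varphi-\delta^2|k|^2f''\varphi .$$
Together with $\kappa g=-g'/m$ and (5), it gives
$$L\psi=\delta^2\,(r-G)(x,\delta s),\tag{14}$$
where $G$ is as in (6) and
$$r=\frac{h-g'}\delta\,(A\chi+\delta\kappa W\chi)-2(h'-g'')\,k\cdot\nabla\chi-\delta h''\,|k|^2\chi .$$

By Taylor's formula, the three coefficients in $r$ are
$$\frac{h-g'}{\delta}=\frac1{2\delta^2}\int_0^\delta(\delta-y)\big(g''(\cdot+y)-g''(\cdot-y)\big)\,dy,$$
$$h'-g''=\frac1{2\delta}\int_{-\delta}^\delta\big(g''(\cdot+y)-g''\big)\,dy,\qquad\delta h''=\frac{g''(\cdot+\delta)-g''(\cdot-\delta)}2 .$$
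Since $g''\in L^1\cap L^2$, they are $O(1)$ in $L^2(\mathbb R)$. By continuity of translations, they are $o(1)$ in $L^1(\mathbb R)$. For bounded $\varphi$ we have $\|f(\delta s)\varphi\|\le C\delta^{-1/2}\|f\|$, so
$$\|\psi-\psi_0\|_{H^2(\Sigma)}\le C\delta^{1/2},\qquad\|L\psi\|\le C\delta^{3/2}.\tag{15}$$

**Step 2: two integrals.** For $f\in L^1(\mathbb R)$ and smooth $\Lambda$-periodic $F$,
$$2\pi\delta\int_\Sigma f(\delta s)F\,dx=\int_{\mathbb R}f(\zeta)\,[F](\zeta/\delta)\,d\zeta=\int_{\mathbb R}f\cdot\int_\Omega F+o(1).$$
Indeed, $[F]$ minus its mean has a bounded primitive. So the error is $O(\delta)$ if $f'\in L^1$, by integration by parts, and it is $o(1)$ in general by density.

Apply this with $f=g^2$, $gg''$ and $\kappa gg'$. Using (6), (14) and the $L^1$ bounds on the coefficients of $r$, we get
$$2\pi\delta\,\|\psi_0\|^2=1+O(\delta),\qquad2\pi\delta\,\langle\psi_0,L\psi\rangle=\delta^2\big(E^{(2)}+o(1)\big).\tag{16}$$
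If $\kappa''\in L^1$, then $g'''\in L^1$, and every $o(1)$ leading to (16) is $O(\delta)$.

**Step 3: the eigenfunction.** Let $\Pi$ be the spectral projection of $L$ for the interval $(-c_0\delta,c_0\delta)$. Its range lies in $\mathcal H^2$, and $\|Lu\|\le c_0\delta\|u\|$ there. If this range had dimension at least two, it would contain some $u\neq0$ with $\langle\beta,a(0)\rangle=0$. That contradicts Proposition 4, so $\operatorname{rank}\Pi\le1$.

Put $\Psi^\delta=\Pi\psi$. By the spectral theorem and (15),
$$\|\psi-\Psi^\delta\|\le\frac{\|L\psi\|}{c_0\delta}\le C\delta^{1/2},\qquad\|L(\psi-\Psi^\delta)\|\le\|L\psi\|\le C\delta^{3/2}.$$
With (2) and (15), this yields
$$\|\Psi^\delta-\psi_0\|_{H^2(\Sigma)}\le C\delta^{1/2}.$$
By (16), $2\pi\delta\|\Psi^\delta\|^2=1+O(\delta)$. In particular $\Psi^\delta\ne0$. So $\Pi$ has rank one, and $L\Psi^\delta=\mu\Psi^\delta$ for a simple eigenvalue $\mu=E^\delta-E_\star$. It is the only point of the spectrum of $L$ in $(-c_0\delta,c_0\delta)$.

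**Step 4: the eigenvalue.** We have
$$\mu\|\Psi^\delta\|^2=\langle\Psi^\delta,L\psi\rangle=\langle\psi_0,L\psi\rangle+O(\delta^{1/2}\cdot\delta^{3/2}).$$
Multiplying by $2\pi\delta$ and using (16) gives $\mu=E^{(2)}\delta^2+o(\delta^2)$. The error is $O(\delta^3)$ if $\kappa''\in L^1$. This proves Theorem 1. ∎

**Remark.** Since $E^\delta$ is simple and isolated, analytic perturbation theory [K, Chapter VII] continues it analytically to parallel quasimomenta near $K\cdot v_1$. This is [FLW, Corollary 7.4]. If $\kappa$ has limits at $\pm\infty$, the potential is continuous in $\delta$ in the supremum norm. The branch $(E^\delta,\Psi^\delta)$ is then continuous on $0<|\delta|<\delta_0$.

## 5. Supplement: weak potentials and the zigzag edge

Take $v_1=(\frac{\sqrt3}2,\frac12)$ and $v_2=(\frac{\sqrt3}2,-\frac12)$. Let $k_1,k_2$ be the dual basis, with $k_i\cdot v_j=2\pi\delta_{ij}$. Then $k=k_2$, and we take $K=(k_1-k_2)/3$. Replace $V$ by $\varepsilon V$, and let $V_{1,1}\neq0$ be the Fourier coefficient of $V$ at $k_1+k_2$.

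We use the following facts from [FW, Theorem 5.1 and §6]. For small $\varepsilon\ne0$, the triple eigenvalue $|K|^2$ of $-\Delta$ on $L^2_K$ splits into a double eigenvalue $E_\star^\varepsilon$ and a simple eigenvalue $E^\varepsilon_\star+3\varepsilon V_{1,1}+O(\varepsilon^2)$. The double eigenvalue is analytic near $\varepsilon=0$ and satisfies (H1), and $|\lambda^\varepsilon_\sharp|$ has a nonzero limit as $\varepsilon\to0$.

**Corollary 5.** *Let $\varepsilon$ be small with $\varepsilon V_{1,1}>0$. Then (H4) holds. Assume also (H3), and (H2) with $|\vartheta|$ bounded below uniformly in $\varepsilon$. Then there are $c_0,c_1>0$, independent of $\varepsilon$, such that for $0<|\delta|\le c_1|\varepsilon|$ the spectrum of $H^{(\delta)}$ in $(E_\star^\varepsilon-c_0|\delta|,E_\star^\varepsilon+c_0|\delta|)$ is one simple eigenvalue.*

For comparison, [FLW, Theorem 8.5] gives existence for $|\delta|\le c\,\varepsilon^2$.

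*Proof.* We first show that
$$\operatorname{dist}\big(0,\ \operatorname{spec}A|_{L^2_{K+\lambda k}}\big)\ge c\min(|\lambda|,|\varepsilon|)\qquad\text{for }|\lambda|\le\tfrac12 .\tag{17}$$

Only three vectors $\xi$ satisfy $|\xi|=|K|=\frac{4\pi}3$ and $\xi\cdot v_1\in\frac{2\pi}3+2\pi\mathbb Z$. They are $K,RK,R^2K$, and all lie in $K+\mathbb Zk_1+\mathbb Zk_2$. So at $\varepsilon=0$ the operator $A$ has no kernel for $0<|\lambda|\le\frac12$. By compactness, it suffices to prove (17) for $(\varepsilon,\lambda)$ near $(0,0)$.

In that region exactly three eigenvalues of $A$ are near $0$. Their product $d(\varepsilon,\lambda)$ is analytic, being the determinant of the analytic family $e^{-i\lambda s}Ae^{i\lambda s}$ on the range of a Riesz projection. By Lipschitz continuity, two of the eigenvalues are $O(|\lambda|)$ and the third is $O(|\varepsilon|+|\lambda|)$. Hence $d=\lambda^2d_1$ with $d_1$ analytic.

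At $\varepsilon=0$ the three eigenvalues are $|k|^2\lambda(\lambda\pm1)$ and $|k|^2\lambda^2$. For fixed $\varepsilon\ne0$ and $\lambda\to0$, they are $\pm\nu\lambda+O(\lambda^2)$ and $3\varepsilon V_{1,1}+O(\varepsilon^2+|\lambda|)$. Therefore
$$d_1(0,\lambda)=-|k|^6\lambda^2(1-\lambda^2),\qquad d_1(\varepsilon,0)=-3\nu^2\varepsilon V_{1,1}+O(\varepsilon^2).$$
Both are nonpositive, and $d_1(\varepsilon,\lambda)=d_1(0,\lambda)+d_1(\varepsilon,0)+O(|\varepsilon\lambda|)$. So $|d|\ge c|\varepsilon|\lambda^2$. Dividing by the upper bounds for any two of the eigenvalues proves (17), and with it (H4).

We now track $\varepsilon$ through Sections 3 and 4, with $0<\delta\le c_1|\varepsilon|$. The quantities $\nu^{\pm1}$, $m^{\pm1}$ and all derivatives of $\Phi_\pm$ are uniformly bounded. The constant in (11), the function $\chi$ and its derivatives are $O(1/|\varepsilon|)$.

Lemma 2 holds with constant $C/|\varepsilon|$. For $|\lambda|\le|\varepsilon|$, this is because (17) makes (10) uniform in $\varepsilon$. For $|\lambda|\ge|\varepsilon|$, it follows directly from (2), (9) and (17).

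The proof of Proposition 4 then applies with $\rho=\|Lu\|+|\varepsilon|^{-1}\delta^2\|u\|$, and the final absorption works if $c_1$ is small. So $\operatorname{rank}\Pi\le1$. Finally, the bounds (15) acquire a factor $1/|\varepsilon|$, which gives
$$\|\Pi\psi-\psi_0\|\le C\delta^{1/2}/|\varepsilon|\le Cc_1\|\psi_0\| .$$
Thus $\Pi\neq0$ if $c_1$ is small. ∎
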